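# A short proof of the GW/PT correspondence for toric pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maulik and Ranganathan proved the equivariant logarithmic GW/PT correspondence for toric threefold pairs with primary insertions. We give a shorter proof of the full statement, including exotic insertions. It uses the foundations of the logarithmic degeneration formula and two classical calculations: the trivial tube and an isolated rational curve.

## 1. Introduction

Let $Y$ be a smooth projective toric threefold with torus $A$, and let $D=\bigcup D_i$ be any reduced invariant divisor, possibly empty. A *problem* $\mathsf P$ consists of the pair $(Y|D)$, a curve class $\beta$, a number $k$ of interior markings, and ordered partitions $\mu_i$ of $D_i\cdot\beta$. Put $\ell=\sum\ell(\mu_i)$, $|\mu|=\sum|\mu_i|$, $d_\beta=-K_Y\cdot\beta$ and

$$\mathrm{Ev}=Y^k\times\prod_i D_i^{\ell(\mu_i)}.$$

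A *model* of a pair is a smooth projective logarithmic modification. An *insertion* is an $A$-equivariant cohomology class on any model of $\mathrm{Ev}$. It is *exotic* if it does not come from a product of models of the factors. Let $Z_{\rm GW}(\alpha;u)$ and $Z_{\rm PT}(\alpha;q)$ be the disconnected Gromov–Witten series and the stable pairs series, as defined in [MR23] and [MR26, §§1–2].

**Theorem** ([MR26, Theorem A]). *For every problem and every insertion $\alpha$, the series $Z_{\rm PT}(\alpha;q)$ is the Laurent expansion of a rational function, and under $-q=e^{iu}$,*

$$(-q)^{-d_\beta/2}Z_{\rm PT}(\alpha;q)=(-iu)^{d_\beta+\ell-|\mu|}Z_{\rm GW}(\alpha;u).$$

**Previous results.** The correspondence was conjectured in [MNOP, PT], and in logarithmic form in [MR23]. It was proved for local curves in [BP, OP], for toric threefolds without boundary in [MOOP], and for threefolds without boundary and with nef anticanonical bundle by Pardon [Pd]. Parker [Pk] and Bousseau [Bo] computed the trivalent vertex on the GW side. To my knowledge, [MR26] is the only previous proof for toric pairs.

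**What is new.** The contribution is the proof. From [MR26] we keep the plan of degenerating to elementary pairs and trading insertions for boundary strata, and we reprove the parts of it that we use. Its four main technical components are replaced as follows.

1. One identity (Lemma 1) expresses any stratum insertion through vertex invariants. It replaces the strata conjectures, the exotic-to-non-exotic conversion of [MR25], visibility, and the rubber calculus [MR26, §§3.5, 4].
2. A monotonicity formula (Lemma 4) makes the induction terminate. It replaces the ordering of stars and its finiteness theory [MR26, §3.6].
3. One four-legged relation (§5) treats all trivalent vertices. We need not first show that a vertex depends only on its multiplicity.
4. A projector and a leading-term argument (§6) treat negative normal bundles. They replace the five-step comparison of equivariant theories, the local curve correspondence, and the logarithmic Chow varieties [MR26, §7, Appendix A].

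We do not use [MOOP], [Pd] or [MR25].

## 2. Foundations

### Two theories as one

Put $q=-s^2$, $\Lambda=H_A^*(\mathrm{pt};\mathbb Q)$ and $R=\mathbb C((s))\times\mathbb C((u))$. Embed the field $K=\mathbb C(s)$ in $R$ by $F\mapsto(F(s),F(e^{iu/2}))$. Define

$$\langle\alpha\rangle=\big(s^{-d_\beta}Z_{\rm PT}(\alpha),\ (-iu)^{d_\beta+\ell-|\mu|}Z_{\rm GW}(\alpha)\big)\in\Lambda\otimes R.$$

On each model of $\mathrm{Ev}$, Poincaré duality gives a class $Z(\mathsf P)$ with $\langle\alpha\rangle=\int\alpha\,Z(\mathsf P)$.

Call $\mathsf P$ *good* if every $\langle\alpha\rangle$ lies in $\Lambda\otimes K$, and *bad* otherwise. The theorem says that every problem is good. This is clear when $\beta=0$.

We write $\theta(\gamma)$ for the primary class $\tau_0(\gamma)$ on a moduli space. Inserting it amounts to adding an interior marking with insertion $\gamma$.

### Toric notation

Let $N=\mathbb Z^3$ be the cocharacter lattice. Let $\Sigma\subset N_{\mathbb R}$ be the union of the cones all of whose rays belong to $D$. Let $E_j$ be the toric divisors not in $D$, with primitive rays $e_j$. A part $w$ of $\mu_i$ gives a *leg*, namely $w$ times the primitive ray of $D_i$. The legs $a_1,\dots,a_\ell$ and the virtual dimension satisfy

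$$\sum_i a_i+\sum_j(E_j\cdot\beta)\,e_j=0,\qquad \mathrm{vd}=\sum_jE_j\cdot\beta+\ell+k.\tag{1}$$

A toric degeneration $\mathcal Y\to\mathbb A^1$ is given by a projective polyhedral decomposition of $N_{\mathbb R}$. Its tropicalization $\Delta$ is the union of the cells whose recession cones lie in $\Sigma$. Our degenerations become simple normal crossings after base change and subdivision of $\Delta$ [KKMS], and we make these changes silently. The trivial degeneration has $\Delta=\Sigma$.

Each rational point $v\in\Delta$ determines, up to models, a toric pair $Y_v$, its *vertex target*. The tropicalization of $Y_v$ is the tangent cone of $\Delta$ at $v$.

A *complex* of type $\mathsf P$ means a stable Chow $1$-complex in the sense of [MR23]. It is a weighted rational graph $\Gamma\subset\Delta$ with $k$ marked points and a curve class at each vertex. Its labelled ends are the legs of $\mathsf P$, and parallel ends may coincide. A choice $\nu$ of a partition of the weight of each bounded edge gives *vertex problems* $\mathsf P_{v,\nu}$ on the $Y_v$, each satisfying (1).

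The *position* $\mathrm{pos}(\Gamma)$ records the marked points and the lines carrying the ends. It is a point of the polyhedral complex $\Omega$ of the relative evaluation space $\mathcal E\to\mathbb A^1$. For $p\in\Omega$, let $\mathrm{Ev}_p$ be the product of the vertex targets of the factors of $\mathcal E$ at the coordinates of $p$.

### The quoted results

Statements (F1)–(F3) are the foundations from [AW, R, MR20, MR23], in the equivariant form on which [MR26] also rests.

**(F1) Invariance.** Invariants do not depend on the model of $(Y|D)$. If incidence conditions keep the curves away from the singular locus of $D$, the invariants are the usual relative ones.

**(F2) Virtual structure.** The complexes of type $\mathsf P$ form a finite polyhedral complex $\mathcal T$, which we may subdivide freely. It is the same for both theories, all genera and all Euler characteristics. Each moduli space $\mathcal M$ is proper over $\mathbb A^1$. It maps compatibly to $\mathcal E$ and to the Artin fan $\mathsf a\mathcal T$ of the cone over $\mathcal T$. Its virtual class is the virtual pullback of $[\mathsf a\mathcal T]$.

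Call a model of $\mathcal E$ or $\mathrm{Ev}$ *fine* if, after subdividing $\mathcal T$, the position map sends cones onto cones. Fine models are cofinal [AK]. We always use them, and we assume that any polyhedral subset of $\Omega$ that we name is a subcomplex.

**(F3) Splitting** [MR23, §8]. A vertex $\Gamma$ of $\mathcal T$, made integral by base change, gives a divisor of $\mathsf a\mathcal T$. Let $\langle-\rangle_\Gamma$ be the normalized series defined by the virtual pullback of this divisor. For $\alpha\in H_A^*(\mathrm{Ev}_{\mathrm{pos}(\Gamma)})$,

$$\langle\alpha\rangle_\Gamma=\sum_\nu\zeta_\nu\int_{\mathbb D_\nu}\alpha\prod_vZ(\mathsf P_{v,\nu}),\qquad \zeta_\nu=\frac{(-1)^{\ell(\nu)}\prod\nu_i}{|\mathrm{Aut}\,\nu|}.\tag{2}$$

Here $\mathbb D_\nu$ is the closure of the gluing diagonal in the product of fine evaluation spaces of the vertices. The formula holds at the level of cycles, so classes $\theta(\gamma)$ with $\gamma\in H_A^*(Y_v)$ may also be inserted at any vertex. Our normalization turns the GW and PT gluing factors of [MR23] into the same number $\zeta_\nu$.

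The PT spaces in [MR23] carry no markings. One adds markings by flat pullback to fibre powers of the universal expansion, capping with $\mathrm{ch}_2$ of the universal sheaf, and intersecting with the relative Nakajima cycles. These operations commute with virtual pullback, so (F2) and (F3) hold with markings.

**(F4) Two calculations.**

(a) For fibre classes in $(\text{surface})\times(\mathbb P^1|0,\infty)$, the theory is the identity for the gluing rule (2) [BP, OP, MPT]. It is idempotent by degeneration, and its leading term is the identity.

(b) A smooth rational curve that is infinitesimally isolated by incidence conditions contributes $q(1+q)^{d_\beta-2}$ and $u^{-2}\big(\frac{\sin(u/2)}{u/2}\big)^{d_\beta-2}$ to the two theories [PT, §4.2], [Pa]. Its normalized contribution is therefore $-(s^{-1}-s)^{d_\beta-2}\in K$. The same holds relative to a divisor meeting the curve transversally, by degeneration to the normal cone. We need only $d_\beta=2,3$.

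## 3. The position formula

For a boundary cone $\tau$ of a model of $\mathrm{Ev}$, let $V(\tau)$ be the corresponding closed stratum.

**Lemma 1.** *Fix a toric degeneration, a problem on its general fibre, and a boundary cone $\tau$ of dimension $j$. For each cell $\sigma$ of $\Omega$ that is a translate of $\tau$, choose:*

- *a rational point $p_\sigma$ in the relative interior of $\sigma$;*
- *a class $\eta_\sigma\in H_A^{2j}(\mathrm{Ev}_{p_\sigma})$ of positive degree on a general orbit closure of the subtorus spanned by $\tau$, for example the $j$-th power of an ample class.*

*Then there are positive rational numbers $m_\Gamma$ such that*

$$\langle[V(\tau)]\,\alpha\rangle=\sum_\sigma\ \sum_{\mathrm{pos}(\Gamma)=p_\sigma}m_\Gamma\,\langle\eta_\sigma\,\alpha\rangle_\Gamma\tag{3}$$

*for every polynomial $\alpha$ in evaluation classes and primary classes coming from $\mathcal Y$. The inner sum runs over the vertices of the fibre of $\mathcal T$ over $p_\sigma$.*

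The sum includes every complex that admits no deformation with the same combinatorial type and position. For the trivial degeneration the only cell is $\sigma=\tau$. No insertion on the right is exotic, so (2) applies to every term.

*Proof.* By fineness, $\mathsf a\mathcal T\to\mathsf a\Omega$ is equidimensional. Its source is Cohen–Macaulay and its target is smooth, so it is flat. Hence

$$\mathscr M=\mathcal E\times_{\mathsf a\Omega}\mathsf a\mathcal T$$

is flat over $\mathcal E$. It is also smooth over $\mathsf a\mathcal T$, so the virtual pullback in (F2) factors through $\mathscr M$. Composing with flat pullback gives a bivariant class $\mathrm{ev}^!$ for $\mathcal M\to\mathcal E$, with $\mathrm{ev}^![\mathcal E]=[\mathcal M]^{\rm vir}$.

The left side of (3) integrates $\alpha$ over $\mathrm{ev}^![V(\tau)]$. The stratum $V(\tau)$ specializes to a positive combination of the strata $V(\sigma)$ of the special fibre. So it suffices to compute $\mathrm{ev}^![V(\sigma)]$.

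Write $p=p_\sigma$. Choose a base change and subdivision $b:\mathcal E'\to\mathcal E$ in which $p$ is an integral vertex whose divisor $B_p$ is a model of $\mathrm{Ev}_p$. The general fibre of $B_p\to V(\sigma)$ is an orbit closure of the subtorus spanned by $\tau$. For dimension reasons,

$$b_*(\eta_\sigma\cap[B_p])=C\,[V(\sigma)],\qquad C\in\mathbb Q_{>0}.$$

The flat pullback of $[B_p]$ to $\mathscr M\times_{\mathcal E}\mathcal E'$ is a positive combination of the divisors lying over $B_p$. On the normalization, these divisors correspond to the vertices $\Gamma$ of the fibre of $\mathcal T$ over $p$. Now apply $\mathrm{ev}^!$, which commutes with $b_*$.

All the coefficients were computed on $\mathcal E$ and $\mathscr M$. They therefore do not depend on the theory, the genus or the Euler characteristic. ∎

Reading off an invariant at one tropical position is Parker's point of view [Pk]. Cutting the torus fibres by an ample class is the rigidifying device of [MR26, §4].

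The equivariant cohomology of a model of $\mathrm{Ev}$ is spanned over $\Lambda$ by toric orbit closures. Each has class $[V(\tau)]\alpha$, where $\alpha$ is a product of non-boundary divisors, and these divisors extend over $\mathcal Y$. Thus (2) and (3) give the following, with exotic insertions included.

**Corollary 2.** *If all problems on the vertex targets of a toric degeneration are good, then so are all problems on its general fibre.* ∎

## 4. Minimal counterexamples

Write $N_{\mathbb R}=\mathbb R^{3-m}\times\mathbb R^m$ with coordinates $(x,z)$. Homogeneous integral piecewise linear functions $\psi_1(x),\dots,\psi_m(x)$ define a $(\mathbb P^1)^m$-bundle over a toric variety. Take as boundary all toric divisors except the zero sections $E_j$, whose rays are $e_j=-\partial/\partial z_j$. Following [MR26], call such a pair and its models *elementary*. Its tropicalization is

$$\Sigma=\{(x,z):z_j\ge\psi_j(x)\text{ for all }j\}.$$

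The *$j$-th floor* is the locus $z_j=\psi_j(x)$. Call the pair *convex* if $\Sigma$ is convex. Vertex targets of an elementary pair are elementary, and they are convex if the pair is.

**Lemma 3.** *Every toric pair has a degeneration whose vertex targets are elementary.*

*Proof.* Let $\varphi_j$ be the piecewise linear function equal to $1$ on $e_j$ and $0$ on the other rays. Cut the fan along the hypersurfaces $\varphi_j=1$. This degenerates $Y$ to the normal cones of all the $E_j$ at once, and $\Delta=\{\varphi_j\le1\text{ for all }j\}$.

Let $v\in\Delta$. The $e_j$ with $\varphi_j(v)=1$ are rays of the smallest cone containing $v$. Choose integral coordinates in which they are $-\partial/\partial z_j$. Near $v$, each of these $\varphi_j$ has the form $\psi_j(x)-z_j$, so the tangent cone is elementary. ∎

By Corollary 2 it remains to treat elementary pairs.

### The induction

Let $L$ be the vector space of translations preserving $\Sigma$, and put $r=\dim L$. A problem $\mathsf P$ has a one-vertex complex centred at the origin. The positions of its translates by $L$ form a vector space $\bar L\subset\Omega$.

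A *constituent* of $\mathsf P$ is a vertex problem of a complex $\Gamma\subset\Sigma$ of type $\mathsf P$ with $\mathrm{pos}(\Gamma)\notin\bar L$.

Fix a homogeneous convex piecewise linear function $\xi(x)\ge0$ such that every $\xi-\psi_j$ is convex. Put

$$y_j=z_j-\psi_j(x)+\xi(x),\qquad \phi=(x,y):\Sigma\hookrightarrow\mathbb R^3,\qquad \|\mathsf P\|=\sum_i|\phi(a_i)|,$$

where $|\cdot|$ is the Euclidean norm. The *mass* $\|\mathsf P\|$ takes finitely many values below any bound. The next lemma is a version of the monotonicity formula for minimal networks.

**Lemma 4.** *A constituent of $\mathsf P$ either has larger $r$, or has the same target and lexicographically smaller $(\|\cdot\|,k)$.*

*Proof.* The tangent cone at a vertex $v$ is invariant under $L+\mathbb Rv$. So we may assume $v\in L$, and after translating $\Gamma$, that $v=0$.

Call a function on $\Gamma$ subharmonic if it is convex on edges and its weighted outgoing slopes have nonnegative sum at each vertex. By (1), the coordinates $x$ are harmonic, and $z_j$ is harmonic off the $j$-th floor. Convex functions of $x$ are therefore subharmonic.

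It follows that $y_j$ is subharmonic. Off the floor, write it as $z_j+(\xi-\psi_j)$. On the floor, write it as $(z_j-\psi_j)+\xi$, where the first term is at its minimum.

Since $y_j\ge0$, the function $|\phi|$ is subharmonic too. Its total Laplacian is the weighted sum of its slopes at infinity, which is $\|\mathsf P\|$. The vertex at $0$ contributes $\|\mathsf P_{0,\nu}\|$. Hence $\|\mathsf P_{0,\nu}\|\le\|\mathsf P\|$.

The norm is strictly convex along non-radial segments, so equality forces every end to lie on a ray from $0$. If all marked points were also at $0$, we would have $\mathrm{pos}(\Gamma)\in\bar L$. ∎

Call a bad problem *minimal* if all its constituents are good. By Lemma 4, if a class of problems is closed under constituents and contains a bad problem, then it contains a minimal one.

### Two vanishing criteria

Let $H$ be the equivariant cohomology of a fine model of $\mathrm{Ev}$. Let $\bar H$ be its quotient by the ideal generated by the boundary divisors whose rays are not in $\bar L$.

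For a leg $a_i$, let $U_i\subset N_{\mathbb R}$ be spanned by $a_i$ and those $e_j$ whose floor contains $a_i$. For an interior marking, let $U_i$ be spanned by all the $e_j$. Criteria (a) and (b) below adapt arguments from [MR26, §§5.1, 7.1].

**Lemma 5.** *If all constituents of $\mathsf P$ are good, then $\langle-\rangle$ modulo $\Lambda\otimes K$ factors through $\bar H$. If moreover $\mathsf P$ is bad, then:*

*(a) $\mathrm{vd}\le\dim\bar L$, and in case of equality $\mathsf P$ is already bad non-equivariantly;*

*(b) $L+\bigcap_iU_i=N_{\mathbb R}$.*

*Proof.* The ideal is spanned by classes $[V(\tau)]\alpha$, where $\tau\not\subset\bar L$ and $\alpha$ is a product of non-boundary divisors. Apply (3) to the trivial degeneration with $p\notin\bar L$, and then apply (2). Only constituents occur, which proves the first claim.

(a) Every open logarithmic stratum of an elementary pair is a product of an affine space and a torus. This property passes to boundary divisors, products and models. By excision and Nakayama's lemma, the classes $[V(\tau)]$ span $H$ over $\Lambda$. So those with $\tau\subset\bar L$ span $\bar H$. Finally, $\langle[V(\tau)]\rangle$ has degree $\dim\tau-\mathrm{vd}$ in the equivariant parameters.

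(b) Otherwise some rational character $t\ne0$ vanishes on $L$ and can be written as $t=\sum t_i$ with $t_i\perp U_i$. After scaling, $t_i$ is a monomial on the $i$-th factor of $\mathrm{Ev}$ whose zeros and poles lie in the boundary. The product of these monomials has $A$-weight $t$, and it has order zero along every ray in $\bar L$. Its divisor gives the relation $t=0$ in $\bar H$. Since $\Lambda\otimes(R/K)$ is torsion-free over $\Lambda$, the problem is good. ∎

**Corollary 6.** *A minimal bad problem on a convex pair is bad non-equivariantly, and it is one of the following:*

1. *the degree one cap: $m=1$, $\psi_1$ is linear, $\beta$ is a fibre, and $k=0$;*
2. *a problem with $m=0$, two opposite legs, and $k\le1$;*
3. *a trivalent problem: $m=0$, $k=0$, and there are three pairwise non-parallel legs.*

*Proof.* By convexity $\sum a_i\in\Sigma$, so (1) gives $E_j\cdot\beta\ge0$ for all $j$. Since $\beta\neq0$, it also gives $\sum E_j\cdot\beta+\ell\ge2$. Thus

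$$2+k\le\mathrm{vd}\le\dim\bar L\le r\le3-m.$$

If $m=1$, all these are equalities. Two opposite legs would lie in $L$ and give $\dim\bar L=1$, so $\ell=E_1\cdot\beta=1$. If $m=0$, then $\ell+k\le3$, and three parallel legs would give $\dim\bar L=2$. In each remaining case $\mathrm{vd}=\dim\bar L$. ∎

For the cap, $Z$ is a scalar, determined by one point insertion. It equals $-1$ by (F4b), so the cap is good.

## 5. The full boundary

In this section $m=0$ and we work non-equivariantly. The class $Z(\mathsf P)$ is then the balanced weight $\tau\mapsto\langle[V(\tau)]\rangle$ on cones of dimension $\mathrm{vd}$ [FS]. By Lemma 1, it is supported on the set of positions of complexes.

If that set lies in a vector space of dimension $\mathrm{vd}$, balancing makes $Z$ a multiple of the class of the corresponding subtorus closure. These closures meet all strata properly. By moving them with general translations, we can compute their intersections in (2) inside the dense torus.

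**Straight vertices.** Suppose $k=0$ and all legs are parallel. Every complex is a union of parallel lines, each with at least one leg on each side. A family of positions has dimension $\ell$ only when it matches the legs in pairs of equal weight. Different matchings meet in codimension at least two, so $Z$ is a combination of diagonals.

General point conditions on one side keep the curves away from the singular locus of $D$. Hence the coefficients are those of (F4a). These problems are therefore good, and unmarked two-valent vertices can be erased in (2).

With two legs and one marking, $Z$ is a multiple of one subtorus class. The divisor equation shows that the multiple is rational. This settles case 2 of Corollary 6.

**Planar problems.** Suppose $k=0$, the legs span a plane, and no proper nonempty subset of them sums to zero. Then every complex is connected, and it lies in a translate of that plane by the maximum principle. Summing the balancing condition over the vertices gives the Menelaus relation [Mi2]

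$$\sum_i p_i\wedge a_i=0,\tag{4}$$

where $p_i$ is any point on the $i$-th end. So the positions lie in a vector space of dimension $\ell$, and $Z$ is a multiple of a subtorus class.

### Combs

Use coordinates $(x,y,z)$ and call $z$ the height. The *degree* of a problem is the sum of the positive $z$-components of its legs.

In degree one, the non-horizontal edges of a complex form a single path of weight one, the *spine*. At each height the horizontal part is balanced except where it meets the spine. By the maximum principle, it is empty if it has no ends, and it is a ray if it has one end.

For a partition $\nu$ of $n$, let $\mathsf C_\nu$ be the planar problem with legs $(0,0,1)$, $(-n,0,-1)$ and the $(\nu_i,0,0)$. Its genus zero moduli space is unobstructed, with general member

$$x=x_0\prod_i(z-z_i)^{\nu_i},\qquad y=y_0.\tag{5}$$

Evaluation embeds this family as a translated subtorus. Call its closure $O_\nu$. Then

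$$Z(\mathsf C_\nu)=-f_\nu\,[O_\nu],$$

where the GW component of $f_\nu\in R$ has leading term $(-iu)^{\ell(\nu)}$. Write $f_n=f_{(n)}$. Every trivalent problem of degree one is $GL_3(\mathbb Z)$-equivalent to some $\mathsf C_{(n)}$.

Apply Lemma 1 at a position where the horizontal ends have distinct heights. It shows that $f_\nu$ is a rational multiple of $\prod f_{\nu_i}$, and the leading GW terms show that the multiple is $1$. Together with (F4b), this gives

$$f_\nu=\prod_if_{\nu_i},\qquad f_1=s^{-1}-s.\tag{6}$$

### One relation

Let $\mathsf T$ be a trivalent problem. Choose coordinates so that its legs are horizontal vectors $a$, $b$ and $(-n,0,0)$. Let $\Pi$ be its Newton triangle, and let $w(a),w(b)$ be the divisibilities of $a,b$. Let $\mathsf T_\nu$ be the problem obtained by splitting the third leg according to $\nu$.

Consider the problem with the four legs

$$a,\quad b,\quad(0,0,1),\quad(-n,0,-1).$$

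If the ends $a,b$ have different heights, a complex consists of two trivalent vertices on the spine. These positions fill two four-dimensional half-spaces bounded by $\bar L$. The weights of $Z$ on them are rational multiples of $f_{w(a)}f_{w(b)}$.

If the heights agree, the spine bends at a single point $Q$. By (4), the lines carrying $a$ and $b$ meet at $Q+(\lambda,0,0)$ for some $\lambda$. Take a linear form that vanishes on $a$ and is positive on $b$. On the horizontal part it attains its minimum at $Q$, so $\lambda\ge0$. These positions fill a third half-space bounded by $\bar L$. By balancing along $\bar L$, its weight is also a rational multiple of $f_{w(a)}f_{w(b)}$.

We now compute this third weight by Lemma 1. A contributing complex projects along the $z$-axis to a plane tropical curve with three ends. This curve is dual to a subdivision of $\Pi$ that leaves the sides whole [Mi1].

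The trivial subdivision gives exactly one complex, in which an edge of weight $n$ joins $Q$ to a translate of $\mathsf T$. Its vertex problems are $\mathsf C_\nu$ and $\mathsf T_\nu$. Write $Z(\mathsf T_\nu)$ as $-F_\nu$ times its subtorus class.

Each glued leg has evaluation coordinates $(y,z)$. The $z$-coordinates vary freely on the first subtorus, and the $y$-coordinates vary freely on the second. So the gluing is transverse. The glued family has dimension four and maps finitely to the dense torus of $\mathrm{Ev}_p$. It therefore has some degree $I_\nu>0$ with respect to the chosen ample class. We obtain

$$\sum_{\nu\vdash n}\zeta_\nu I_\nu\,f_\nu F_\nu+(\text{terms from nontrivial subdivisions of }\Pi)\ \in\ \mathbb Q\,f_{w(a)}f_{w(b)}.\tag{7}$$

**Lemma 7.** *For all $n\geq1$, we have $f_n=(s^{-n}-s^n)/n$.*

*Proof.* Take $a=(0,1,0)$ and $b=(n,-1,0)$. This case of (7) is due to Parker on the GW side [Pk, §3]. The triangle $\Pi$ has no interior lattice points, so there are no further terms. Also $\mathsf T_\nu\cong\mathsf C_\nu$, so $F_\nu=f_\nu$.

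Gluing forces all the $z_i$ in (5) to coincide, and likewise on the other side. The glued family consists of the pairs of curves

$$\{x=x_0(z-z_0)^n,\ y=y_0\},\qquad\{x=x_1(y-y_0)^{-n},\ z=z_0\}.$$

Hence $I_\nu$ does not depend on $\nu$, and $\sum_\nu\zeta_\nu f_\nu^2$ is a rational multiple of $f_1^2$. The coefficient of $u^2$ shows that the multiple is $-n$. Summing over $n$ and using (6),

$$\exp\Big(-\sum_{n\ge1}nf_n^2X^n\Big)=1-f_1^2\sum_{n\ge1}nX^n=\frac{(1-s^2X)(1-s^{-2}X)}{(1-X)^2}.$$

Taking logarithms gives $(nf_n)^2=(s^{-n}-s^n)^2$. It remains to fix one sign in each factor of $R$. The GW sign is fixed by the leading term $-iu$.

On the PT side of $\mathsf C_{(n)}$, impose a general point on the leg $(0,0,1)$ and a general value of $z$ on the leg $(n,0,0)$. This insertion has degree one on $O_{(n)}$. The series is thus $\pm q(1-(-q)^n)/n$, and we must show that its coefficient of $q$ is positive.

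The conditions force the complex to be the one-vertex complex at the origin. They select a single smooth rational curve $C$ of the form (5). Cokernel points and nontrivial expansions raise the Euler characteristic, so the only such stable pair with $\chi=1$ is $\mathcal O_C$. It is unobstructed because $N_C=\mathcal O(n)\oplus\mathcal O$. The coefficient is therefore a positive multiple of an isolated proper intersection of effective cycles in a smooth variety, and so it is positive. ∎

**Proposition 8.** *Every problem on a convex elementary pair is good.*

*Proof.* By Corollary 6 and the cases already treated, a minimal bad problem is trivalent. Choose a bad trivalent problem $\mathsf T$ whose triangle $\Pi$ has least area.

Consider the unmarked full-boundary problems of degree at most one whose projection along the $z$-axis has a Newton polygon of smaller area than $\Pi$. This class is closed under constituents, since the polygon of a vertex is a Minkowski summand of a cell of the dual subdivision. Its trivalent members are good: in degree zero by the choice of $\mathsf T$, and in degree one by Lemma 7. Hence all its members are good.

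So the terms of (7) from nontrivial subdivisions lie in $K$. If $\ell(\nu)\ge2$, the constituents of $\mathsf T_\nu$ belong to the same class. As $\mathsf T_\nu$ is not trivalent, it is good too.

Now (7) gives $f_nF_{(n)}\in K$. Since $f_n\in K^\times$, we get $F_{(n)}\in K$, a contradiction. ∎

## 6. Negative normal bundles

A pair with $m=2$ has $\psi_j=c_j\max(0,x)$ in suitable coordinates. The degeneration

$$\Delta=\{z_1\ge c_1\max(0,x),\ z_2\ge c_2\max(0,x-1)\}$$

separates the two kinks. By Corollary 2, we may discard the non-convex pairs with $m=2$ and $c_1c_2\ne0$. The remaining elementary pairs are closed under taking vertex targets.

Suppose one of them carries a bad problem. Choose one with $r$ maximal. On it, choose a bad problem with $(\|\cdot\|,k)$ least. This problem is minimal by Lemma 4.

By Proposition 8 the pair is not convex, so $m\in\{1,2\}$ and $r\le2-m$. We have $\dim U_i\le m+1$, with equality only for a leg lying in every floor. Lemma 5(b) therefore forces $r=2-m$ and $k=0$. It also forces all the $U_i$ to be the same complement of $L$.

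After renaming coordinates, the pair is $Y_c$ for some $c<0$, where $Y_c$ has tropicalization

$$\{(x,y,z):z\ge c\max(0,x)\},\qquad y\in\mathbb R\ \text{ if }m=1,\qquad y\ge0\ \text{ if }m=2.$$

From now on, "the floor" means the lower boundary for $z$. The legs lie in the floor, over directions $\pm a$ in the $(x,y)$-plane. The primitive vector $a$ has positive first coordinate, and $a=(1,0)$ if $m=2$. The weights on the two sides form partitions $\mu,\nu$ of some integer $d$.

Call this problem the *tube* $\mathsf P_{\mu\nu}$. All tubes of degree $d$ in this direction have the same mass, so all have good constituents. Tubes of smaller degree are good, with any number of interior markings. We show that every $\mathsf P_{\mu\nu}$ is good. The idea of gluing a negative bundle to its inverse comes from local curves [BP, OP] and is also used in [MR26, §7.4].

View $Y_c$ as a $\mathbb P^1$-bundle with zero section $E$ and section at infinity $E_\infty$. Then $E_\infty\cdot\beta=0$. Every leg evaluates in a $\mathbb P^1$-bundle over $S\cong\mathbb P^1$, the compactified space of orbits of $a$ in $E$. Let $\Lambda'$ be the fraction field of $\Lambda$.

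**Step 1: the ring $\bar H$.** If $m=2$, then $\bar L=0$ and $\bar H$ is spanned by $\eta=1$. If $m=1$, then $\bar L$ is a line. The proof of Lemma 5(a) shows that $\bar H\otimes\Lambda'$ is then spanned by two classes $\eta$: the fixed points of $S$, pulled back along the first leg.

In both cases $\mathrm{ev}_i^*[E_\infty]=0$ in $\bar H$. So $\mathrm{ev}_i^*[E]$ equals the pullback of the equivariant class $c_1(N_E)|_S$. In particular it is a unit in $\bar H\otimes\Lambda'$.

**Step 2: a projector.** Consider any projective toric $\mathbb P^1$-bundle, or a toric degeneration of such bundles, and a class $\beta$ with $E_\infty\cdot\beta=0$. Put $\gamma=[E_\infty]\,h$, where $h$ is ample on the base and has weight zero for the subtorus scaling the fibres.

There are finitely many invariant effective cycles $C$ of class $\beta$; for a degeneration we take them in the special fibre. If $C$ has a component in $E_\infty$, then $\int_C\gamma\ne0$, as one sees by restricting to the scaling subtorus. Otherwise $E_\infty\cdot\beta=0$ forces $C\subset E$, and $\int_C\gamma=0$.

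Choose $g\in\Lambda'[X]$ with $g(0)=1$ that vanishes at all the nonzero values, and put $\epsilon=g(\theta(\gamma))$. On a fixed component of a moduli space with cycle $C$, the class $\theta(\gamma)$ acts as the scalar $\int_C\gamma$. By the localization theorem in equivariant homology [Kr], $\epsilon$ acts as the projector onto the fixed components whose curves lie in $E$. The same polynomial works in both theories, for all genera and Euler characteristics.

For $\mathsf P_{\mu\nu}$ itself, this projector is the identity. Indeed $E_\infty$ is nef because $c<0$, so it has degree zero on every component of a curve. A connected curve meeting $E_\infty$ would then lie in it and have degree zero over the $x$-line. This is impossible, since every connected component has legs.

**Step 3: a relation.** Consider the degeneration

$$\Delta=\{z\ge c\max(0,x)-c\max(0,x-1)\},$$

with the same range of $y$. Its general fibre $Y_0$ is convex. Apply Lemma 1 to the tube with partitions $\mu,\nu$ on $Y_0$, with $\alpha=\epsilon$. Take $\tau=0$ if $m=2$. If $m=1$, take for $\tau$ a ray of translations in the $y$-direction. The left side of (3) lies in $\Lambda'\otimes K$ by Proposition 8.

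The projector kills every complex not contained in the floor. A complex in the floor projects to a union of lines parallel to $a$. Its vertex targets are convex except over $x=0$.

If there are several lines, each has degree less than $d$, so all vertex problems are good. If $m=2$ and there is one line, at $y>0$, its targets have larger $r$ and all vertex problems are again good.

Exactly one complex $\Gamma$ remains. For $m=2$ it is the line at $y=0$. For $m=1$, the positions of single lines form an affine line in $\Omega$ parallel to $\tau$, and exactly one of the cells $\sigma$ lies in it. Each class $\eta$ from Step 1 is an admissible choice of $\eta_\sigma$. Hence

$$\langle\eta\,\epsilon\rangle_\Gamma\in\Lambda'\otimes K\qquad\text{for all }\mu,\nu,\eta.\tag{8}$$

**Step 4: leading terms.** The complex $\Gamma$ is a chain. One vertex has target $Y_c$, and every other vertex $v$ has target $Y_0$ or $Y_{-c}$. A curve lies in $E$ exactly when all its pieces do, so we may replace $\epsilon$ by the product of the projectors of the vertices.

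Let $W_v$ be the class of the vertex $v$ with its projector inserted. By Proposition 8 it is defined over $K$. We may therefore find its expansion in $u$ from GW theory.

Every connected component of a curve at $v$ has a leg on each side. So $W_v$ has order at least $E\cdot\beta_v$ in $u$, and this bound does not depend on the partitions. The term of that order comes only from disjoint unions of genus zero curves with one leg on each side.

Such curves in $E$ are unobstructed. They are the totally ramified covers of orbit closures, and each is parametrized by $S$. The bundle $N_E$ has nonnegative degree on them. Their deformations away from $E$ thus form the vector bundle $H^0(N_E)$, and the projector contributes the inverse of its Euler class.

So the leading term of $W_v$ vanishes unless its two partitions agree. When they agree, it is a sum, over matchings of equal parts, of

$$[\text{closure of the diagonal in the copies of }S]\cdot\prod_i\mathrm{ev}_i^*[E]\cdot\prod(\text{units in }H_A^*(S)\otimes\Lambda').\tag{9}$$

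Since some tube is bad, there is a $K$-linear map $\pi:R\to K$ with $\pi(K)=0$ such that the functionals $\delta_{\mu\nu}=\pi\langle-\rangle_{\mathsf P_{\mu\nu}}$ are not all zero. By Lemma 5, each factors through its ring $\bar H$. Expand them using $K\subset\mathbb C((u))$. Let $\delta^0_{\mu\nu}$ be their coefficients at the lowest power of $u$ that occurs in any of them.

Expand (8) by (2), apply $\pi$, and take the lowest order in $u$. Each $W_v$ is replaced by (9). The diagonals are transverse to the strata, so they pull back to the corresponding diagonals on a model of the gluing space, and they identify consecutive copies of $S$. Integrating out these variables contributes only units, since $[E]$ and $[E]^2$ push forward to $1$ and $c_1(N_E)$ on $S$. All matchings contribute equally, by symmetry. The result is

$$\delta^0_{\mu\nu}(\eta\,\omega_{\mu\nu})=0,$$

where $\omega_{\mu\nu}$ does not depend on $\eta$ and is a product of units and classes $\mathrm{ev}_i^*[E]$.

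By Step 1, $\omega_{\mu\nu}$ is a unit in $\bar H\otimes\Lambda'$, and the classes $\eta$ span this ring. So every $\delta^0_{\mu\nu}$ vanishes, a contradiction.

All problems on elementary pairs are therefore good. Lemma 3 and Corollary 2 complete the proof of the theorem. ∎

## References

[AK] D. Abramovich, K. Karu, *Weak semistable reduction in characteristic 0*, Invent. Math. 139 (2000).

[AW] D. Abramovich, J. Wise, *Birational invariance in logarithmic Gromov–Witten theory*, Compos. Math. 154 (2018).

[Bo] P. Bousseau, *Tropical refined curve counting from higher genera and lambda classes*, Invent. Math. 215 (2019).

[BP] J. Bryan, R. Pandharipande, *The local Gromov–Witten theory of curves*, J. Amer. Math. Soc. 21 (2008).

[FS] W. Fulton, B. Sturmfels, *Intersection theory on toric varieties*, Topology 36 (1997).

[KKMS] G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, *Toroidal embeddings I*, Lecture Notes in Math. 339 (1973).

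[Kr] A. Kresch, *Cycle groups for Artin stacks*, Invent. Math. 138 (1999).

[Mi1] G. Mikhalkin, *Enumerative tropical algebraic geometry in $\mathbb R^2$*, J. Amer. Math. Soc. 18 (2005).

[Mi2] G. Mikhalkin, *Quantum indices and refined enumeration of real plane curves*, Acta Math. 219 (2017).

[MNOP] D. Maulik, N. Nekrasov, A. Okounkov, R. Pandharipande, *Gromov–Witten theory and Donaldson–Thomas theory I, II*, Compos. Math. 142 (2006).

[MOOP] D. Maulik, A. Oblomkov, A. Okounkov, R. Pandharipande, *Gromov–Witten/Donaldson–Thomas correspondence for toric 3-folds*, Invent. Math. 186 (2011).

[MPT] D. Maulik, R. Pandharipande, R. P. Thomas, *Curves on K3 surfaces and modular forms*, J. Topol. 3 (2010).

[MR20] D. Maulik, D. Ranganathan, *Logarithmic Donaldson–Thomas theory*, Forum Math. Pi 12 (2024).

[MR23] D. Maulik, D. Ranganathan, *Logarithmic enumerative geometry for curves and sheaves*, Camb. J. Math. 13 (2025).

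[MR25] D. Maulik, D. Ranganathan, *Gromov–Witten theory, degenerations, and the tautological ring*, arXiv:2510.04779.

[MR26] D. Maulik, D. Ranganathan, *The GW/PT conjectures for toric pairs*, arXiv:2603.07772.

[OP] A. Okounkov, R. Pandharipande, *The local Donaldson–Thomas theory of curves*, Geom. Topol. 14 (2010).

[Pa] R. Pandharipande, *Hodge integrals and degenerate contributions*, Comm. Math. Phys. 208 (1999).

[Pd] J. Pardon, *Universally counting curves in Calabi–Yau threefolds*, arXiv:2308.02948.

[Pk] B. Parker, *Three dimensional tropical correspondence formula*, Comm. Math. Phys. 353 (2017).

[PT] R. Pandharipande, R. P. Thomas, *Curve counting via stable pairs in the derived category*, Invent. Math. 178 (2009).

[R] D. Ranganathan, *Logarithmic Gromov–Witten theory with expansions*, Algebr. Geom. 9 (2022).
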